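\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm} \parskip1pt
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\R{\mathbb R} \def\Z{\mathbb Z} \def\N{\mathbb N}
\def\C{\mathbb C} \def\Q{\mathbb Q}
\def\wt{\widetilde} \def\wh{\widehat}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{A short proof of an embedding theorem for infinitely divisible
probability measures on Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dani, Guivarc'h and Shah on the
embedding of infinitely divisible probability measures, on central
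extensions of almost algebraic groups, in continuous convolution
semigroups (Theorem~\ref{main}). The proof rests on classical facts about
compact subgroups of Lie groups, averaging over finite cyclic groups, and
one oscillatory integral. The refinement of the theorem to root clusters
is proved as well, with an invariance condition which is absent from the
original statement and cannot be omitted (Example~\ref{example}).
\end{abstract}

\section{Introduction}

For a Lie group $G$ let $P(G)$ be the convolution semigroup of probability
measures on $G$, with the weak topology. A measure $\mu\in P(G)$ is {\it
infinitely divisible} if it has an $n$th root for every $n$, and {\it
embeddable} if $\mu=\mu_1$ for some continuous convolution semigroup
$\{\mu_t\}_{t\geq 0}$. The embedding problem asks whether, on a connected
Lie group, the first property implies the second. Dani and McCrudden
answered it affirmatively for groups having a linear representation with
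discrete kernel \cite{DM-inv}, and later simplified their proof
\cite{DM-adv}. Dani, Guivarc'h and Shah \cite{DGS} allowed a central torus
in the kernel, under a condition on the measure, and thereby settled the
case of the Walnut group. The purpose of this note is to give a simpler
proof of their theorem.

Some notation is needed for the statement. We write $G(\mu)$ for the closed
subgroup generated by $\supp\mu$, $Z(\mu)$ for its centraliser, and $H^0$
for the identity component of a group $H$. Group elements are identified
with point masses. A group is {\it almost algebraic} if it has finite index
in a real algebraic group. The next two notions are taken from \cite{DGS}.

\begin{definition}\label{cluster}
A set $\Psi$ of roots of $\mu$ is a {\it root cluster} when

i) together with an $n$th root $\rho$ it contains $\rho^k$ for each divisor
$k$ of $n$;

ii) it is stable under conjugation by $Z(\mu)$;

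iii) for each $n$, the $n$th roots in $\Psi$ form a nonempty closed set.
\end{definition}

\begin{definition}
A {\it rational embedding} of $\mu$ is a homomorphism $r\mapsto\mu_r$ from
the additive semigroup $\Q^+$ of positive rationals to $P(G)$, with
$\mu_1=\mu$.
\end{definition}

A measure on a connected Lie group which has a rational embedding is
embeddable \cite{DM-jtp}. We use this only when $\{\mu_r\mid r\leq 1\}$ is
relatively compact, a case which is classical (see \cite[\S 3.5]{He}, and
\cite[\S 3]{L} for details).

\begin{theorem}\label{main}
Let $p$ be a continuous homomorphism of a connected Lie group $G$ onto an
almost algebraic group $\wt G$. Assume that $\ker p$ is central and that
$T=(\ker p)^0$ is compact, and write $q$ for the map $G\to G/T$. Let
$\mu\in P(G)$, assume that $\delta_e$ is the only idempotent factor of
$q(\mu)$, and put
$$Z_\mu=\{u\in G\mid u\mu=\mu u,\ p(u)\in Z(p(\mu))\}^0 .$$

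i) For every root cluster $\Psi$ of $\mu$ there is a rational embedding
$\{\mu_r\}$ of $\mu$ such that each $\mu_{1/n}$ is a limit of
$Z_\mu$-conjugates of $n$th roots belonging to $\Psi$. If $\Psi$ is stable
under conjugation by $Z_\mu$, then $\mu_{1/n}\in\Psi$ for all $n$.

ii) If $\mu$ is infinitely divisible, then it is embeddable.
\end{theorem}

This is Theorem~1.3 of \cite{DGS} (we refer throughout to the arXiv
version). The hypotheses on $G$ and $\mu$, and assertion (ii), are exactly
as there. Assertion (i) is stated there in the form ``$\mu_r\in\Psi$ for all
$r\in\Q^+$'', for an arbitrary root cluster, and this needs two corrections.
First, $r$ must be of the form $1/n$, since $\Psi$ consists of roots of
$\mu$. Second, without stability under $Z_\mu$ the assertion is false, as
Example~\ref{example} shows. The proof in \cite{DGS} also conjugates the
roots by elements of $Z_\mu$, in its last step. The condition is automatic
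for the cluster of all roots, and for every cluster when $T$ is trivial.

The plan of conjugating roots until they converge is due to Dani and
McCrudden, as is Lemma~\ref{factor}. From \cite{DGS} we take the description
of the centraliser by shears, the compact group acting on them, the use of
characters of $T$, and the comparison of $\gamma\kappa$ with $\kappa\gamma$
in \S\ref{sec:embed}. The main change is in the order of the steps. We first
make all powers of the roots tight by a single conjugation, without asking
that it preserve $\mu$ (Proposition~\ref{conj}). Only then do we correct the
conjugating elements, using Proposition~\ref{shear}. As a result we need
neither the absolute continuity theorem and the pure components of
\cite[\S\S 3--4]{DGS}, nor the reduction to a nilpotent subgroup
(Theorem~6.4 there), nor the normalisation result (Proposition~8.1). The
theorems of Dani and of Shah quoted there as Theorems~6.2 and~6.3 are not
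needed either. No result of \cite{DGS}, \cite{DM-inv} or \cite{DM-adv} is
used.

\section{Preliminaries on the central extension}\label{sec:prelim}

We fix $G$, $p$, $T$, $q$ and $\mu$ as in Theorem~\ref{main}; the condition on
idempotent factors is not used before \S\ref{sec:embed}. Relatively compact
sets are called {\it bounded} in a group and {\it tight} in a space of
probability measures. If two of the families $\{\alpha_i\}$, $\{\beta_i\}$,
$\{\alpha_i\beta_i\}$ are tight, so is the third \cite[Ch.~III, \S 2]{P}. We
write $\alpha\equiv\beta$ for $q(\alpha)=q(\beta)$. Since $T$ is compact, a
family in $P(G)$ is tight exactly when its image under $q$ is.

Realise $\wt G$ as a group of matrices, and let $E$ be the unital matrix
algebra generated by $\supp p(\mu)$; it contains $p(G(\mu))$. Let $\wt
H=\wt G\cap E$, let $\wt N$ be the normaliser of $E$ in $\wt G$, and let
$\wt Z$ be the identity component of the centraliser of $E$ in $\wt G$.
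These groups are almost algebraic. So is $\wt Z\wt H$, because the image of
an almost algebraic group under an algebraic homomorphism is almost
algebraic, and in particular closed. Let $H$, $N$, $Z^*$ be the inverse
images of $\wt H$, $\wt N$, $\wt Z$ in $G$, and let $Z=(Z^*)^0$. Then
$Z^*=Z\ker p$, and $H$, $Z$, $Z^*$, $ZH$ are closed normal subgroups of $N$.
Commutators of $Z$ with $H$ lie in $\ker p$, and hence in $T$, as $Z$ is
connected. Therefore
\begin{equation}\label{move}
\lambda z\equiv (xzx^{-1})\lambda\qquad\text{for } z\in Z^*,\ x\in N,\
\lambda\in P(Hx).
\end{equation}

Let $\rho^n=\mu$ and $x\in\supp\rho$. Comparing supports in
$\rho\rho^{n-1}=\rho^{n-1}\rho=\mu$ and $\rho\mu=\mu\rho$ gives the familiar
facts that $\rho$ is supported on $xG(\mu)=G(\mu)x$ and that $x^n\in
G(\mu)$. In particular $x\in N$. The following lemma is also well known.

\begin{lemma}\label{linear}
Let $m$ be a probability measure on a finite-dimensional real vector space
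and $\{a_i\}$ a family of endomorphisms such that $\{a_i(m)\}$ is tight. Then
the $a_i$ are uniformly bounded on the span of $\supp m$.
\end{lemma}

\begin{proof}
Restrict the maps to the span. If $\|a_i\|\to\infty$ and $a_i/\|a_i\|\to a$
along a sequence, then $a_iv\to\infty$ for all $v\notin\ker a$. These $v$
form a set of positive measure, which contradicts tightness.
\end{proof}

We next describe the action of $Z$ on $G(\mu)T$. Let $\mathfrak z$ and
$\mathfrak t$ be the Lie algebras of $Z$ and $T$. Let $W$ be the quotient of
$\mathfrak z$ by the space of its $\Ad G(\mu)$-fixed vectors, which contains
$\mathfrak t$, and let $V=\Hom(W,\mathfrak t)$. The formula
$$\theta(h)Y=\Ad(h)Y-Y$$
defines a continuous homomorphism $\theta:G(\mu)T\to V$, trivial on $T$. Put
$m=\theta(\mu)$. By the definition of $W$, the elements of $\supp m$ separate
the points of $W$. For $Y\in W$ define the {\it shear}
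$$S_Y(h)=h\exp(\theta(h)Y),\qquad h\in G(\mu)T .$$
Then $S_{Y+Y'}=S_YS_{Y'}$. We say that $z\in Z$ {\it induces} $S_Y$ if
$z^{-1}hz=S_Y(h)$ for all $h\in G(\mu)T$. The exponential of any lift of $Y$ to
$\mathfrak z$ induces $S_Y$. Since $Z$ is generated by exponentials, each of
its elements induces some shear.

The group $GL(W)$ acts on $V$ by $c\cdot v=v\circ c^{-1}$. An element $x\in
N$ normalising $G(\mu)T$ acts on $W$ through $\Ad$, and
$\theta(xhx^{-1})=x\cdot\theta(h)$. It follows that $G(\mu)$ and $Z$ act
trivially on $W$, and that $xzx^{-1}$ induces $S_{xY}$ when $z$ induces $S_Y$.

\begin{lemma}\label{compact}
The stabiliser $C_1$ of $m$ in $GL(W)$ is compact. Every point in the support
of a root of $\mu$ acts on $W$ by an element of $C_1$.
\end{lemma}

\begin{proof}
By Lemma~\ref{linear}, the set $\{v\circ c^{-1}\mid c\in C_1\}$ is bounded for
each $v\in\supp m$. These $v$ separate points, so the closed group $C_1$ is
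compact. Now let $\rho^n=\mu$ and $x\in\supp\rho$, and put $m'=\theta(\rho
x^{-1})$. Then
$$m=m'*(x\cdot m')*\dots*(x^{n-1}\cdot m')*\delta_{\theta(x^n)} .$$
As $x^n$ acts trivially, $x$ permutes the first $n$ factors cyclically. It
fixes the last one. Hence $x\cdot m=m$.
\end{proof}

Let $C=C_1^0$, with normalised Haar measure $dc$, and fix a $C$-invariant
inner product on $W$. The set
$$X=\{Y\in W\mid S_{tcY}(\mu)=\mu\text{ for all }t\in\R,\ c\in C\}$$
is a $C$-invariant vector subspace of $W$.

\section{Limits of measures under shears}

The next proposition contains all the harmonic analysis that we need.

\begin{proposition}\label{shear}
Let $Y_k\in W$ satisfy $|Y_k|\to\infty$ and $Y_k/|Y_k|\to Y$, where
$\int_CcY\,dc=0$. If $S_{Y_k}(\mu)\to y\mu y^{-1}$ for some $y\in G$, then
$Y\in X$.
\end{proposition}

\begin{proof}
For a character $\chi$ of $T$ and $\lambda\in P(G)$ let $\lambda^\chi$ be the
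complex measure $\lambda*(\bar\chi\,dt)$, where $dt$ is the normalised Haar
measure of $T$. The measures $\lambda^\chi$ depend continuously on $\lambda$,
and together they determine it. Fix $\chi$ and write $\chi\circ\exp=e^{i\xi}$
with $\xi\in\mathfrak t^*$. For every $Y'\in W$ we have
\begin{equation}\label{mult}
S_{Y'}(\mu)^\chi=e^{i\xi(\theta(\cdot)Y')}\,\mu^\chi .
\end{equation}
For $v\in V$ define $F_v(c)=\xi(v(cY))$ on $C$. Let $V_0=\{v\mid F_v=0\}$, a
$C$-invariant subspace, and let $A=\theta^{-1}(V_0)$. It suffices to show
that $\mu^\chi$ is carried by $A$. Indeed, \eqref{mult} then gives
$S_{tcY}(\mu)^\chi=\mu^\chi$ for all $t$ and $c$, and $\chi$ is arbitrary.

Let $f\in C_c(G)$. Since $|\mu^\chi|\leq\mu*dt$, the image under $\theta$ of
$f1_{G\setminus A}\,\mu^\chi$ has the form $b\,m$, with $b$ a bounded Borel
function vanishing on $V_0$. As $m$ is $C$-invariant,
\begin{equation}\label{osc}
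\int_{G\setminus A}f\,dS_{Y_k}(\mu)^\chi
=\int_{V\setminus V_0}\int_C b(v\circ c)\,e^{i\xi(v(cY_k))}\,dc\,dm(v).
\end{equation}
Fix $v\notin V_0$. The function $F_v$ is real analytic, nonzero and of mean
zero, so it is not constant. Since $C$ is connected, its critical points form
a closed null set. The phase in the inner integral is $|Y_k|F_{v,k}$, where
$F_{v,k}\to F_v$ in $C^\infty(C)$. If $b(v\circ c)$ is replaced by a smooth
function supported away from the critical points, one integration by parts
shows that the inner integral is $O(1/|Y_k|)$. Such functions are dense in
$L^1(C)$, so the inner integral tends to $0$. By dominated convergence, so
does \eqref{osc}.

Thus the restrictions of $S_{Y_k}(\mu)^\chi$ to $A$ converge vaguely to $(y\mu
y^{-1})^\chi$. By \eqref{mult} each of them has total variation
$|\mu^\chi|(A)$. As $T$ is central, the limit has total variation
$|\mu^\chi|(G)$. Total variation cannot increase in the limit, so
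$|\mu^\chi|(G)\leq|\mu^\chi|(A)$, as required.
\end{proof}

\section{Tightness of conjugates of roots}

We begin with a form of the factor compactness theorem of \cite{DM-mz}, and
include its proof.

\begin{lemma}\label{factor}
There is a tight set $\mathcal T\subset P(N)$ such that $\rho^j\in Z^*\mathcal
T$ whenever $\rho^n=\mu$ and $0\leq j\leq n$.
\end{lemma}

\begin{proof}
Put $\lambda=\rho^j$ and $\lambda'=\rho^{n-j}$, so that
$\mu=\lambda\lambda'=\lambda'\lambda$. For a compact set $K$, some right
translate and some left translate of $K$ have $\lambda$-measure at least
$\mu(K)$. Fix a compact $K_0$ with $\mu(K_0)>1/2$, and choose
$g\in\supp\lambda\subset N$ in the intersection of two such translates of
$K_0$. If $\mu(K)>1/2$, the right translate of $K$ meets that of $K_0$, and so
lies in $KK^{-1}K_0K_0^{-1}g$. Hence, as $\lambda$ varies, the measures
$\lambda g^{-1}$ form a tight family. By symmetry so do the $g^{-1}\lambda$.
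Then $g\lambda'$ and $\lambda'g$ form tight families, and so do
$$g\mu g^{-1}=(g\lambda')(\lambda g^{-1})\quad\text{and}\quad
g^{-1}\mu g=(g^{-1}\lambda)(\lambda'g).$$
By Lemma~\ref{linear}, conjugation by $p(g)^{\pm1}$ is uniformly bounded on
the span of $\supp p(\mu)$, and therefore on the algebra $E$. The
homomorphism $\wt N\to GL(E)$ has closed image, and $\wt Z$ has finite index
in its kernel. So $g=wg'$ with $w\in Z^*$ and $g'$ in a fixed compact subset
of $N$, and $\lambda=w\,(g'g^{-1}\lambda)$.
\end{proof}

We shall use two classical facts.

(a) If compact subgroups $F_k$ of a Lie group converge in the Hausdorff sense
to a compact subgroup $F$, then there are $l_k\to e$ with
$l_k^{-1}F_kl_k\subset F$ for large $k$ (Montgomery and Zippin,
\cite[\S 5.3]{MZ}).

(b) A Lie group $L_1$ with finitely many components has a compact subgroup $K$
containing a conjugate of every compact subgroup. If $M$ is a closed connected
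normal subgroup and $L_1/M$ is compact, then $L_1=MK$ \cite[Ch.~XV,
\S 3]{Ho}.

\begin{proposition}\label{conj}
For each $k$ let $\rho_k$ be an $n_k$th root of $\mu$. After passing to a
subsequence, there are $z_k\in Z$ such that $\{z_k^{-1}\rho_k^jz_k\mid
k\in\N,\ 0\leq j\leq n_k\}$ is tight.
\end{proposition}

\begin{proof}
We first obtain tightness modulo $H$. Let $L=N/H$ and $M=ZH/H$, a closed
connected normal subgroup of $L$. Choose $x_k\in\supp\rho_k$, and let $F_k$ be
the finite subgroup of $L$ generated by $x_kH$. By Lemma~\ref{factor} the
images of the $F_k$ in $L/M$ lie in one compact set. Along a subsequence they
therefore converge to a compact subgroup, say $L_1/M$. By (a) there are
$l_k\to e$ in $L$ with $l_k^{-1}F_kl_k\subset L_1$. By (b) these groups are
conjugated into a fixed compact subgroup $K$ by elements of $M$. As $M$ is
normal, $F_k$ is conjugated into $l_kKl_k^{-1}$ by an element of $M$. We thus
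obtain $z_k\in Z$ such that, with $y_k=z_k^{-1}x_kz_k$, the set of all
$y_k^jH$ is bounded in $L$.

Put $\lambda_k=q(z_k^{-1}\rho_kz_k)$, an $n_k$th root of $q(\mu)$. By
Lemma~\ref{factor} and \eqref{move}, for $0\leq j<n_k$ we have
$\lambda_k^j=q(w\kappa)$ with $w\in Z^*$ and $\kappa\in\mathcal T$. Projecting
to $L$, we see that $wH$ stays in a bounded subset of $M\cong Z^*/(Z^*\cap H)$.
Absorbing a bounded factor of $w$ in $\kappa$, we get
$$\lambda_k^j=b_{k,j}\kappa_{k,j},\qquad b_{k,j}\in B:=q(Z^*\cap H),\qquad
\{\kappa_{k,j}\}\text{ tight}.$$
We extend this to $0\leq j<2n_k$ by setting $b_{k,j+n_k}=b_{k,j}$ and
$\kappa_{k,j+n_k}=\kappa_{k,j}\,q(\mu)$.

The group $B$ is closed and central in $q(H)$. It is compactly generated,
because $\wt Z\cap\wt H$ has finitely many components and $\ker p$ is a closed
central subgroup of a connected Lie group. So $B$ modulo its maximal compact
subgroup is a closed cocompact subgroup of some $\R^d$. Let $\iota:B\to\R^d$
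be the resulting proper homomorphism. Conjugation on $B$ gives a continuous
linear action of $L$ on $\R^d$, in which the $y_k^j$ are uniformly bounded.

From now on we omit the index $k$ and regard $y$ as an element of $G/T$; all
bounds are uniform in $k$. For $0\leq i,j<n$, \eqref{move} gives
$$b_{i+j}\kappa_{i+j}=\lambda^i\lambda^j=b_i\,(y^ib_jy^{-i})\,\kappa_i\kappa_j .$$
Hence the vectors $v_j=\iota(b_j)$ satisfy $v_i+y^iv_j-v_{i+j}=O(1)$. They are
periodic in $j$, so averaging over $j$ yields
$$v_i+y^i\bar v-\bar v=O(1),\qquad\text{where }\ \bar v=\frac1n\sum_{j=0}^{n-1}v_j .$$
Choose $b\in B$ with $\iota(b)=\bar v+O(1)$. Then the elements
$b^{-1}b_i(y^iby^{-i})$ are bounded, and so the measures
$$b^{-1}\lambda^ib=b^{-1}b_i\,(y^iby^{-i})\,\kappa_i\qquad(0\leq i<n)$$
form a tight family; for $i=n$ the left side is $q(\mu)$. Since $Z^*=Z\ker p$
and $\ker p$ is central, conjugation by $b$ is conjugation by an element of
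$Z$. Multiplying $z_k$ on the right by this element completes the proof.
\end{proof}

\section{Construction of the embedding}\label{sec:embed}

It remains to replace the $z_k$ by elements which preserve $\mu$. Let $n_0$ be
the index of $C$ in $C_1$. Theorem~\ref{main} will be deduced from the
following.

\begin{theorem}\label{tech}
Let $\mu$ be as in Theorem~\ref{main}. Let $\rho_k$ be an $n_k$th root of
$\mu$, where $n_k\to\infty$, and suppose that each $\rho_k$ is the $n_0$th
power of a root of $\mu$. After passing to a subsequence, there are $u_k\in
Z(\mu)Z_\mu$ such that $\{u_k^{-1}\rho_k^ju_k\mid k\in\N,\ 0\leq j\leq n_k\}$
is tight.
\end{theorem}

\begin{proof}
By Lemma~\ref{compact} we can choose $x_k\in\supp\rho_k$ acting on $W$ by an
element of $C$. Take $z_k$ from Proposition~\ref{conj}. Write the shear induced
by $z_k$ as $S_{P_k+Q_k+Y_k}$, where $P_k$ is fixed by $x_k$, $Q_k\in X$, and
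\begin{equation}\label{mean}
Y_k\in X^\perp,\qquad \sum_{i=0}^{n_k-1}x_k^iY_k=0 .
\end{equation}
This is possible because $x_k$ preserves $X^\perp$ and $x_k^{n_k}$ acts
trivially.

Since $x_k^{n_k}$ acts trivially even on $\mathfrak z/\mathfrak t$, averaging
gives a lift of $P_k$ to $\mathfrak z$ which is fixed by $x_k$ modulo
$\mathfrak t$. Its exponential $f_k$ satisfies $f_k\rho_k\equiv\rho_kf_k$, by
\eqref{move}. Fix a linear section $s:W\to\mathfrak z$, put $a_k=\exp s(Y_k)$,
and define $u_k\in Z$ by $z_k=f_ku_ka_k$. Then $u_k$ induces $S_{Q_k}$. So it
is the product of an element of $Z(\mu)$ with $\exp s(Q_k)$, and the latter
lies in $Z_\mu$ because $Q_k\in X$.

Replace $\rho_k$ and $x_k$ by $u_k^{-1}\rho_ku_k$ and $u_k^{-1}x_ku_k$. Then
$\rho_k$ is still a root of $\mu$, the action of $x_k$ on $W$ is unchanged,
and
\begin{equation}\label{family}
\{a_k^{-1}\rho_k^ja_k\mid k\in\N,\ 0\leq j\leq n_k\}\ \text{ is tight.}
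\end{equation}
If $\{Y_k\}$ has a bounded subsequence, the theorem follows. We therefore
suppose that $|Y_k|\to\infty$ and derive a contradiction.

The function $d_k(j)=|Y_k-x_k^jY_k|$ is subadditive in $j$. By \eqref{mean},
$d_k(i)\geq|Y_k|$ for some $i<n_k$. Write this $i$ as a sum of
$l_k=\lceil|Y_k|^{1/2}\rceil$ nonnegative integers, each at most $\lceil
n_k/l_k\rceil$. One of these, say $j_k$, has $d_k(j_k)\geq|Y_k|/l_k$. Thus
$$j_k/n_k\to0\quad\text{and}\quad |Y_k'|\to\infty,\qquad\text{where }\
Y_k'=Y_k-x_k^{j_k}Y_k .$$
Put
$$w_k=a_k^{-1}x_k^{j_k}a_kx_k^{-j_k},\qquad\kappa_k=w_k\rho_k^{j_k},\qquad
\gamma_k=\rho_k^{n_k-j_k}w_k^{-1}.$$
Since $w_k^{-1}$ induces $S_{Y_k'}$, we have
\begin{equation}\label{swap}
\gamma_k\kappa_k=\mu,\qquad \kappa_k\gamma_k=w_k\mu w_k^{-1}=S_{Y_k'}(\mu).
\end{equation}
By \eqref{move}, $\kappa_k\equiv a_k^{-1}\rho_k^{j_k}a_k$. So $\{\kappa_k\}$ is
tight, and hence so is $\{\gamma_k\}$. Passing to a subsequence, we may assume
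that $\kappa_k\to\kappa$, $\gamma_k\to\gamma$ and $Y_k'/|Y_k'|\to Y$.

Let $\mathcal K$ be the closure of the image under $q$ of the family
\eqref{family}. It is compact, and it consists of two-sided factors of
$q(\mu)$. As $j_k/n_k\to0$, it contains every power of $q(\kappa)$. The closed
semigroup generated by $q(\kappa)$ is therefore compact, and so contains an
idempotent. By the hypothesis on $q(\mu)$ this idempotent is $\delta_e$. Hence
$q(\kappa)$ is a factor of $\delta_e$, and so is a point mass.

Thus $\kappa=y\beta$ with $y\in G$ and $\beta\in P(T)$. Since $\beta$ is
central, \eqref{swap} gives
$$S_{Y_k'}(\mu)\to\kappa\gamma=y(\gamma\kappa)y^{-1}=y\mu y^{-1}.$$
Each $Y_k'$ lies in $X^\perp$ and has mean zero under $C$, so the same holds
for the unit vector $Y$. But then Proposition~\ref{shear} gives $Y\in X$, a
contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
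For each $k$ choose a root of order $n_0k!$ in $\Psi$, and let $\rho_k$ be its
$n_0$th power. By Theorem~\ref{tech} and a diagonal argument there are $u_k\in
Z(\mu)Z_\mu$ such that, along a subsequence,
$$\mu_r=\lim_k u_k^{-1}\rho_k^{\,rk!}u_k$$
exists for all rational $r\in(0,1]$. As the $u_k$ commute with $\mu$, it then
exists for all $r\in\Q^+$, and $\mu_1=\mu$. Continuity of convolution gives
$\mu_{r+r'}=\mu_r\mu_{r'}$. By conditions (i) and (ii) of
Definition~\ref{cluster}, for $k\geq n$ the measure $u_k^{-1}\rho_k^{k!/n}u_k$
is a $Z_\mu$-conjugate of an $n$th root in $\Psi$. Together with condition
(iii) this proves the first assertion.

If $\mu$ is infinitely divisible, take for $\Psi$ the set of all its roots. We
get a rational embedding with $\{\mu_r\mid r\leq1\}$ tight, so $\mu$ is
embeddable.
\end{proof}

\section{Concluding remarks}

We first show that stability under $Z_\mu$ cannot be dropped from
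Theorem~\ref{main}(i).

\begin{example}\label{example}
Let $T$ be the circle group, and let $U=\C\times T$ with the product
$$(a,s)(b,t)=(a+b,\,st\,e^{i\,{\rm Im}(\bar ab)}).$$
Let $G=U\rtimes SO(2)$ be the Walnut group, where $SO(2)$ rotates the first
coordinate. Take $p=q$, so that $\wt G=\C\rtimes SO(2)$ is the group of
orientation preserving motions of the plane. The map $q$ identifies the
$T$-invariant probability measures on $G$ with $P(\wt G)$, as topological
semigroups.

Let $\{\gamma_t\}$ be the standard Gaussian semigroup on $\C$, and let $\mu$ be
the $T$-invariant lift of $\gamma_1$. Then $G(\mu)=U$ and $Z(\mu)=T$. Also
$q(\mu)$ has no nontrivial idempotent factor, as $\C$ has no nontrivial compact
subgroup. Let $R_{k,n}$ be the rotation through $2\pi/n$ about the point
$k\in\N\subset\C$. It commutes with every $\gamma_t$, so the $T$-invariant lift
$\rho_{k,n}$ of $R_{k,n}\gamma_{1/n}$ is an $n$th root of $\mu$. Put
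$$\Psi=\{\rho_{k,n}\mid k\geq n\geq 1\}.$$
This is a root cluster. Indeed, $\rho_{k,n}^d=\rho_{k,n/d}$ when $d$ divides
$n$, and $Z(\mu)$ is central. The $n$th roots in $\Psi$ are the $\rho_{k,n}$
with $k\geq n$. They all equal $\mu$ if $n=1$, and they form a closed set if
$n\geq2$, since $R_{k,n}\to\infty$ as $k\to\infty$.

Suppose that $\{\mu_r\}$ is a rational embedding of $\mu$ with all
$\mu_{1/n}\in\Psi$. Then $\mu_{1/2}=\rho_{k,2}$ for some $k$, and
$\mu_{1/(2k)}=\rho_{l,2k}$ for some $l\geq 2k$. Taking the $k$th power of the
latter gives $\rho_{l,2}=\rho_{k,2}$, which is false.
\end{example}

\begin{remark}
The hypothesis on idempotent factors was used only to show that $q(\kappa)$ is
a point mass, and that step does not arise if $W=0$. So Theorem~\ref{main}
holds without this hypothesis when $T$ is trivial, and also when
$G(\mu)/\overline{[G(\mu),G(\mu)]}$ is compact, since in both cases $\theta=0$.
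For the groups considered here this recovers the theorem of Dani and McCrudden
and Theorem~1.6 of \cite{DGS}.
\end{remark}

\end{document}
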